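\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\mathcal P_{2,1}}
\newcommand{\dive}{\mathrm{div}}

\numberwithin{equation}{section}

\title{On the generic free flow for the multi-dimensional pressureless Euler equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchini and Daneri showed that, in dimension $d\geq2$, each datum in a dense $G_\delta$ set of measures generates exactly one dissipative solution of the pressureless Euler system, and that in this solution the particles move on straight lines and never meet.

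In this paper we give a short, self-contained proof of their theorem. We define the $G_\delta$ set by an explicit condition on the datum: along its straight lines, the velocity must be well approximated by Lipschitz functions of time and position. Uniqueness then follows from Gronwall's inequality, and the absence of collisions from a pointwise limit. No compactness or approximation theory for solutions is needed, and one set of data serves for all final times.
\end{abstract}

\section{Introduction}

A gas without pressure, with density $\rho$ and velocity $v$, is described on $[0,T]\times\R^d$ by
\begin{equation}\label{eq:E}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho v)=0,\\
&\partial_t(\rho v)+\dive(\rho v\otimes v)=0.
\end{aligned}\right.
\end{equation}
The system goes back to Zeldovich's work on the clustering of matter in the universe \cite{Zel}. One usually looks for sticky particle solutions, in which particles keep their velocity until they collide, and then merge while conserving momentum.

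In one dimension there is a well developed theory of existence and uniqueness, see for instance \cite{ERS,BG,HW,NS}. There the velocity of a particle can be written as a conditional expectation of the initial velocity \cite{Der,Hy}.

For $d\geq2$, Bressan and Nguyen \cite{BN} found data with two sticky particle solutions and data with none. Measure-valued solutions were constructed in \cite{CSW}. Bianchini and Daneri \cite{BD} introduced the \emph{dissipative solutions}, a class containing the sticky ones in which particles may also cross without merging. They proved that for generic data the only such solution is a \emph{free flow}: the trajectories are straight lines, and no two of them meet. Their framework was extended to Hamiltonian systems in \cite{BL}.

The initial data are joint distributions of position and velocity in the space
\[
\Pt=\Bigl\{\nu\in\mathcal P(\R^d\times\R^d):\ \int|x|^2\,d\nu\leq1,\ \int|v|^2\,d\nu\leq1\Bigr\},
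\]
endowed with the weak topology. We give a new proof of the following result, which is Theorem 1.1 of \cite{BD}. (We refer throughout to the arXiv version of that paper.)

\begin{theorem}\label{thm:main}
Let $d\geq2$. The space $\Pt$ contains a dense $G_\delta$ set $D_0$, in particular a set of second category, with the following property. For every $\nu_0\in D_0$ and every $T>0$, exactly one dissipative solution on $[0,T]$ has initial datum $\nu_0$, and this solution is a free flow.
\end{theorem}

A free flow is trivially sticky, so the data in $D_0$ also have a unique sticky particle solution.

The proof in \cite{BD}, the only earlier one known to us, studies the set of all dissipative solutions. That set is shown to be compact by means of Young measures on spaces of disintegrations, and its elements are approximated in several steps by finite particle solutions. The $G_\delta$ set is then obtained from a semicontinuity argument for the dissipation. Finally, collisions are excluded by constructing a dissipating competitor and applying Kellerer's duality theorem \cite{Kel}.

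We replace all these steps with one observation. Suppose that, along most of the lines $x+tv$ of the datum, $v$ is close to $u(t,x+tv)$ for some Lipschitz field $u$. The velocity of a dissipative solution is a conditional expectation of the initial velocity. Up to a factor $2$, it therefore approximates the initial velocity in $L^1$ at least as well as $u$ evaluated at the current position does. Gronwall's inequality then keeps the solution close to the straight lines. The assumption on the datum is an open condition, and it holds with zero error for finitely many particles which never collide. If it holds with errors tending to zero, it also makes the velocity a function of time and position, so that two different lines cannot meet.

Several ingredients come from earlier work. The notion of solution, and the use of finitely many particles in general position as a dense set of data, are from \cite{BD}. Comparison with a Lipschitz field is the idea behind weak--strong stability \cite{Daf}; relative energy estimates for pressureless systems are proved in \cite{FK,GRSW}. Deducing generic uniqueness from stability near a dense set of good problems is a classical scheme for ordinary differential equations \cite{Orl,LY}, which Galeati \cite{Gal} recently applied to the two-dimensional incompressible Euler equations. Our contribution is the criterion \eqref{eq:D0}, together with the $L^1$ estimate of Proposition \ref{prop:stab} on which it rests. No result of the papers just cited is used in the proof.

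Section \ref{sec:prel} fixes the notation. In Section \ref{sec:diss} we recall the definition of dissipative solution and prove the estimate. In Section \ref{sec:approx} we approximate initial data by finitely many particles, and in Section \ref{sec:gdelta} we define $D_0$ and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

Fix $T>0$. As in \cite{BD}, the initial velocity of a trajectory is recorded on the time interval $(-1,0)$. Let
\[
\Gamma=\bigl\{\gamma\in W^{1,2}((-1,T);\R^d):\ \gamma\text{ is affine on }(-1,0)\bigr\},
\]
with the Borel $\sigma$-algebra of the $L^2$ distance. We identify each curve with its continuous representative and set
\[
e_t(\gamma)=\gamma(t),\qquad W_0(\gamma)=\gamma(0)-\gamma(-1).
\]
We write $\ell(x,v)\in\Gamma$ for the line $t\mapsto x+tv$.

For $t\in[0,T)$, let $\mathcal F_t$ be the $\sigma$-algebra generated by the restriction map $\gamma\mapsto\gamma|_{(t,T)}$. Since $\gamma(s)=\lim_n n\int_s^{s+1/n}\gamma(r)\,dr$, the evaluations are Borel, and
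\begin{equation}\label{eq:meas}
e_s\text{ is $\mathcal F_t$-measurable whenever }t\leq s<T.
\end{equation}

The weak topology on $\Pt$ is the one induced by bounded continuous functions. By Prokhorov's theorem $\Pt$ is compact and metrizable, so by Baire's theorem its dense $G_\delta$ subsets are of second category. The kinetic energy is not continuous on $\Pt$, but integrals with linear growth are. This is the reason for working in $L^1$.

\begin{lemma}\label{lem:cont}
Let $g$ be continuous on $\R^d\times\R^d$, with $0\leq g(x,v)\leq C+|v|$ for some $C\geq0$. Then $\nu\mapsto\int g\,d\nu$ is continuous on $\Pt$.
\end{lemma}

\begin{proof}
For $R>0$ and $\nu\in\Pt$,
\[
0\leq\int g\,d\nu-\int\min\{g,R\}\,d\nu\leq\frac1R\int g^2\,d\nu\leq\frac{(C+1)^2}{R}.
\]
Hence the map is a uniform limit of continuous maps.
\end{proof}

\section{Dissipative solutions}\label{sec:diss}

\subsection{Definitions}

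\begin{definition}\label{def:diss}
A probability measure $\eta$ on $\Gamma$ is a \emph{dissipative solution} of \eqref{eq:E} with initial datum $\nu_0\in\Pt$ if $(e_0,W_0)_\#\eta=\nu_0$ and, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:diss}
\dot\gamma(t)=V_t(\gamma)\quad\text{for $\eta$-a.e.\ }\gamma,\qquad\text{where } V_t=\E_\eta[W_0\,|\,\mathcal F_t].
\end{equation}
\end{definition}

This is the definition of \cite{BD}, where the conditional expectation is written as an integral against the disintegration of $\eta$ with respect to the restriction map.

\begin{remark}\label{rem:norm}
In \cite{BD} solutions are also normalized by $\int|\gamma(0)|^2d\eta\leq1$ and $\int\|\dot\gamma\|_{L^2(-1,T)}^2d\eta\leq1$. For a flow on straight lines the last integral equals $(1+T)\int|v|^2d\nu_0$, so the second bound must be read as $1+T$ in order to match $\Pt$. Both bounds then follow from Definition \ref{def:diss}, by Jensen's inequality. One may instead keep the bound $1$ and restrict the data to $\int|v|^2d\nu_0\leq1/(1+T)$. Our proof covers this reading too, as it works for any positive bounds on the two moments.
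\end{remark}

Every $\nu_0\in\Pt$ has at least one dissipative solution, namely $\eta=\ell_\#\nu_0$. Indeed, on straight lines $W_0$ equals a difference quotient of $\gamma$ between two times in $(t,T)$, and this quotient is $\mathcal F_t$-measurable by \eqref{eq:meas}. Thus $V_t=W_0=\dot\gamma(t)$ holds $\eta$-a.e.

\begin{definition}[Free flow]\label{def:free}
A set $\Delta\subset\R^d\times\R^d$ is \emph{collisionless} if
\[
x+tv\neq x'+tv'\qquad\text{for all distinct }(x,v),(x',v')\in\Delta\text{ and all }t\in\R.
\]
The solution $\ell_\#\nu_0$ is a \emph{free flow} if $\nu_0$ is concentrated on a collisionless Borel set.
\end{definition}

Note that we exclude collisions at all real times, not only in $[0,T]$.

\subsection{Comparison with a Lipschitz field}

Let $\mathcal U$ be the set of bounded Lipschitz maps $u:\R\times\R^d\to\R^d$, and let $L(u)$ denote the Lipschitz constant of $u$. For $k\in\N$, $u\in\mathcal U$ and $\nu\in\Pt$, define
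\begin{equation}\label{eq:g}
g_{k,u}(x,v)=\max_{|t|\leq k}\,|v-u(t,x+tv)|,\qquad
J_{k,u}(\nu)=e^{2kL(u)}\int g_{k,u}\,d\nu.
\end{equation}
The field $u$ is not required to solve any equation.

\begin{proposition}\label{prop:stab}
Let $\eta$ be a dissipative solution with initial datum $\nu_0\in\Pt$. For every $k\geq T$ and $u\in\mathcal U$,
\begin{equation}\label{eq:stab}
\int\int_0^T|\dot\gamma(t)-W_0(\gamma)|\,dt\,\eta(d\gamma)\leq2T\,J_{k,u}(\nu_0).
\end{equation}
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^1(\eta;\R^d)$, in which conditional expectations are contractions. By Tonelli's theorem and \eqref{eq:diss},
\[
b(t):=\int\int_0^t|\dot\gamma(s)-W_0(\gamma)|\,ds\,\eta(d\gamma)=\int_0^t\|V_s-W_0\|\,ds\leq2T\|W_0\|<\infty.
\]
Fix $t\in(0,T)$ and set $U_t(\gamma)=u(t,\gamma(t))$. By \eqref{eq:meas}, $U_t$ is $\mathcal F_t$-measurable. Therefore $V_t-U_t=\E_\eta[W_0-U_t\,|\,\mathcal F_t]$, and
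\begin{equation}\label{eq:best}
\|V_t-W_0\|\leq\|V_t-U_t\|+\|U_t-W_0\|\leq2\|W_0-U_t\|.
\end{equation}
Next we compare $\gamma$ with the line having the same initial position and velocity:
\begin{align*}
|W_0(\gamma)-U_t(\gamma)|
&\leq\bigl|W_0(\gamma)-u\bigl(t,\gamma(0)+tW_0(\gamma)\bigr)\bigr|+L(u)\,\bigl|\gamma(t)-\gamma(0)-tW_0(\gamma)\bigr|\\
&\leq g_{k,u}\bigl(\gamma(0),W_0(\gamma)\bigr)+L(u)\int_0^t|\dot\gamma(s)-W_0(\gamma)|\,ds.
\end{align*}
Integrating with respect to $\eta$ and using \eqref{eq:best}, we obtain
\[
b'(t)\leq2\int g_{k,u}\,d\nu_0+2L(u)\,b(t)\qquad\text{for a.e.\ }t\in(0,T).
\]
Since $b$ is absolutely continuous and $b(0)=0$, Gronwall's inequality gives
\[
b(T)\leq2Te^{2TL(u)}\int g_{k,u}\,d\nu_0\leq 2T\,J_{k,u}(\nu_0).\qedhere
\]
\end{proof}

\section{Approximation of initial data}\label{sec:approx}

The next statement is the only one in which the assumption $d\geq2$ is used.

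\begin{proposition}\label{prop:dense}
The measures with finite collisionless support are dense in $\Pt$.
\end{proposition}

\begin{proof}
Define $q_n:\R^d\to\R^d$ by truncating each coordinate to $[-n,n]$, rounding it towards zero to a multiple of $1/n$, and multiplying the result by $1-1/n$. Then $q_n$ has finite range, $|q_n(z)|\leq(1-1/n)|z|$, and $q_n(z)\to z$. By dominated convergence, $(q_n\times q_n)_\#\nu\rightharpoonup\nu$ for every $\nu\in\Pt$.

It therefore suffices to approximate a measure $\sum_{i=1}^Nc_i\delta_{(x_i,v_i)}$ whose two second moments are strictly less than $1$. Such a measure stays in $\Pt$ when its atoms are moved slightly. Denoting coordinates by superscripts, consider the polynomial on $(\R^d\times\R^d)^N$
\[
P=\prod_{i<j}\Bigl[(x_i^1-x_j^1)(v_i^2-v_j^2)-(x_i^2-x_j^2)(v_i^1-v_j^1)\Bigr].
\]
No factor is the zero polynomial, so $\{P\neq0\}$ is dense. On this set $x_i-x_j$ and $v_i-v_j$ are linearly independent for all $i\neq j$, and hence $x_i+tv_i\neq x_j+tv_j$ for all $t\in\R$.
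\end{proof}

\section{A dense $G_\delta$ set of collisionless data}\label{sec:gdelta}

With the notation \eqref{eq:g}, define
\begin{equation}\label{eq:D0}
O_k=\bigcup_{u\in\mathcal U}\bigl\{\nu\in\Pt:\ J_{k,u}(\nu)<2^{-k}\bigr\},\qquad D_0=\bigcap_{k\geq1}O_k.
\end{equation}
These sets do not depend on $T$. We need two lemmas about them, which we prove after deducing the theorem.

\begin{lemma}\label{lem:finite}
Every $\nu\in\Pt$ with finite collisionless support belongs to $D_0$.
\end{lemma}

\begin{lemma}\label{lem:disjoint}
Every $\nu\in D_0$ is concentrated on a collisionless Borel set.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each function $g_{k,u}$ is continuous and satisfies $0\leq g_{k,u}\leq\|u\|_\infty+|v|$. By Lemma \ref{lem:cont}, $J_{k,u}$ is continuous on $\Pt$. Thus $O_k$ is a union of open sets, and $D_0$ is a $G_\delta$ set. It is dense by Proposition \ref{prop:dense} and Lemma \ref{lem:finite}.

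Let $\nu_0\in D_0$ and $T>0$. We saw in Section \ref{sec:diss} that $\ell_\#\nu_0$ is a dissipative solution with datum $\nu_0$, and by Lemma \ref{lem:disjoint} it is a free flow.

Let $\eta$ be any dissipative solution with the same datum. For every $k\geq T$ we have $\nu_0\in O_k$, so the left-hand side of \eqref{eq:stab} is at most $2T\,2^{-k}$. It is therefore zero. Since the curves in $\Gamma$ are affine on $(-1,0)$, this means that $\gamma=\ell(\gamma(0),W_0(\gamma))$ for $\eta$-a.e.\ $\gamma$. Hence $\eta=\ell_\#(e_0,W_0)_\#\eta=\ell_\#\nu_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $(x_1,v_1),\dots,(x_N,v_N)$ be the atoms of $\nu$, and fix $k$. The segments $S_i=\{(t,x_i+tv_i):|t|\leq k\}$ are compact and pairwise disjoint. Choose $\chi_i\in C_c^\infty(\R\times\R^d)$ equal to $1$ on $S_i$ and to $0$ on the other segments. The field $u=\sum_i\chi_iv_i\in\mathcal U$ equals $v_i$ on $S_i$. Therefore $J_{k,u}(\nu)=0$ and $\nu\in O_k$.
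\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disjoint}]
For each $k$ choose $u_k\in\mathcal U$ with $J_{k,u_k}(\nu)<2^{-k}$. Then $\int\sum_kg_{k,u_k}\,d\nu\leq1$, so $\nu$ is concentrated on the Borel set
\[
\Delta=\Bigl\{(x,v):\ \lim_{k\to\infty}g_{k,u_k}(x,v)=0\Bigr\}.
\]
Suppose that $(x,v),(x',v')\in\Delta$ and that $x+tv=x'+tv'=:y$ for some $t\in\R$. By the definition of $g_{k,u_k}$,
\[
v=\lim_{k\to\infty}u_k(t,y)=v',
\]
and consequently $x=x'$.
\end{proof}

\begin{remark}
The same argument gives two further facts.
\begin{enumerate}
\item The only property of $\mathcal F_t$ used in Proposition \ref{prop:stab} is that $e_t$ is $\mathcal F_t$-measurable. Uniqueness for data in $D_0$ therefore persists if $\mathcal F_t$ is replaced in \eqref{eq:diss} by any sub-$\sigma$-algebra with this property. An example is the equation $\dot\gamma(t)=\E_\eta[W_0\,|\,e_t]$, which is the formulation used in one dimension in \cite{Der,Hy}.
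\item Solutions depend continuously on the datum at every point of $D_0$. Let $\nu^n\rightharpoonup\nu_0\in D_0$ in $\Pt$, and let $\eta^n$ be any dissipative solution with datum $\nu^n$. Each $O_k$ contains $\nu^n$ for large $n$, so \eqref{eq:stab} gives
\[
\int\bigl\|\gamma-\ell(\gamma(0),W_0(\gamma))\bigr\|_\infty\,\eta^n(d\gamma)\to0.
\]
Since $\ell_\#\nu^n\rightharpoonup\ell_\#\nu_0$, testing with bounded Lipschitz functions shows that $\eta^n\rightharpoonup\ell_\#\nu_0$.
\end{enumerate}
\end{remark}

\end{document}
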